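\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Global well-posedness and sharp time decay rates for the pressureless Euler--Navier--Stokes system with arbitrary bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the pressureless Euler equations coupled by drag to the incompressible Navier--Stokes equations in $\R^n$, $n\ge2$. We construct a unique global solution when the energy and a critical Besov norm of the viscous velocity are small. The density is any bounded nonnegative function, possibly of infinite mass, and no low-frequency condition beyond finite energy is imposed. The Euler velocity may be large in the Lipschitz norm, subject to a threshold condition that is also necessary for bounded compression. Integrable momenta give the $L^2$ rate $t^{-n/4}$. For finite mass, this rate is attained if and only if the total momentum is nonzero, and then the $k$-th derivatives of smooth solutions decay exactly like $t^{-\min\{n/4+k/2,\,n/2+1\}}$. We also show that the Fujita--Kato theorem fails for this system: smooth velocities that are arbitrarily small in $H^{n/2-1}$ can cause blow-up in arbitrarily short time.
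\end{abstract}

\noindent\textbf{Key words:} Pressureless Euler--Navier--Stokes system, large density, critical threshold, optimal decay rates.\\
\textbf{2020 MR Subject Classification:} 35B40, 35B44, 35Q35

\section{Introduction}
We study the Cauchy problem in $\R^n$, $n\geq2$, for the pressureless Euler--Navier--Stokes (E-NS) system
\begin{equation}\label{ENS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&u_t+u\cdot\nabla u=v-u,\\
&v_t+v\cdot\nabla v+\nabla P=\Delta v+\rho(u-v),\qquad \dv v=0,\\
&(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0).
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ and $u$ are the density and velocity of a cloud of particles, carried by a viscous fluid with velocity $v$ and pressure $P$. This is the monokinetic form of the Vlasov--Navier--Stokes system. The second equation implies $(\rho u)_t+\dv(\rho u\otimes u)=\rho(v-u)$, and is equivalent to it if $\rho>0$. The energy law is
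\begin{equation}\label{energy}
E'+2D=0,\qquad E=\int\big(\rho|u|^2+|v|^2\big)dx,\quad D=\int\big(\rho|u-v|^2+|\nabla v|^2\big)dx,\quad E_0=E(0).
\end{equation}

For $n\ge3$, Choi and Jung \cite{CJ} obtained global solutions for small data in $H^s\times H^{s+2}\times(H^{s+1}\cap L^1)$, $s\ge2[n/2]+1$, with velocities decaying like $t^{-\alpha}$ for all $\alpha<n/4$. Huang, Tang and Zou \cite{HTZ} allowed $\rho_0$ and $v_0$ to be large in $L^1$ and proved
\begin{equation}\label{HTZ}
\|(u,v)(t)\|_{H^{s+1}}\le C(1+t)^{-n/4}.
\end{equation}
Choi, Jung and Kim \cite{CJK} treated $n\ge2$ with almost critical Sobolev regularity. They bounded $\|\nabla^k(u,v)\|_{L^2}$ from above by $Ct^{-\gamma_k}$, where
\[
\gamma_k=\min\Big\{\frac n4+\frac k2,\ \frac n2+1\Big\}.
\]
Small data in critical Besov spaces were considered in \cite{ZCLZ,Lem}. These works concern small densities.

The closest result to ours is due to Danchin \cite{Dan}, who allows a large density $\rho_0\in L^1\cap L^\infty$ when $n=3$. He assumes that $v_0\in L^{3/2}$ and that $E_0+\|v_0\|_{\dot B^{1/2}_{2,1}}+\|u_0\|_{W^{1,\infty}}$ is small, and obtains $E(t)\le Ct^{-3/2}$ if $v_0\in L^1$. He leaves open whether $\dot B^{1/2}_{2,1}$ can be replaced by the Fujita--Kato space $\dot H^{1/2}$. We remove from this result the restriction on the dimension, the finiteness of the mass, the low-frequency condition and the Lipschitz smallness of $u_0$. We also answer the Fujita--Kato question in the negative.

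Fix $n<p<\infty$ and let $\cB^k=B^{n/p+k}_{p,1}(\R^n)$ be the nonhomogeneous Besov spaces. The critical space $\cB^{-1}$ contains $L^p$ and $B^{n/2-1}_{2,1}$. We always assume
\begin{equation}\label{data}
0\le\rho_0\in L^\infty,\quad u_0\in W^{1,\infty},\quad v_0\in\cB^{-1},\quad \dv v_0=0,\quad E_0<\infty.
\end{equation}
A \emph{strong solution} on $[0,T]$ is a distributional solution with
\begin{gather*}
(\rho,u,\sqrt\rho\,u)\in L^\infty(0,T;L^\infty\times W^{1,\infty}\times L^2),\\
v\in C([0,T];L^2\cap\cB^{-1})\cap L^2(0,T;H^1)\cap L^1(0,T;\cB^1).
\end{gather*}
We denote by $X(t,x)$ the flow of $u$, so that $\rho(t,X)\det\nabla X=\rho_0$. Our first result is the following.

\begin{thm}\label{Th1}
Let $n\ge2$, $M\ge1$ and $0<\kappa\le1$. There are $\delta_0,C>0$, depending only on $n,p,M,\kappa$, such that if
\begin{gather}
\|\rho_0\|_{L^\infty}+\|u_0\|_{W^{1,\infty}}\le M,\qquad E_0+\|v_0\|_{\cB^{-1}}\le\delta_0,\label{small}\\
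\det(I+\theta\nabla u_0)\ge\kappa\quad\text{a.e., for all }\theta\in[0,1],\label{thr}
\end{gather}
then \eqref{ENS} has a unique global strong solution. It satisfies $E(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{unif}
\frac12\le\frac{\det\nabla X(t)}{\det(I+(1-e^{-t})\nabla u_0)}\le2,\qquad \|\rho(t)\|_{L^\infty}\le\frac{2M}\kappa,\qquad\|u(t)\|_{W^{1,\infty}}\le C .
\end{equation}
If in addition $\rho_0u_0,v_0\in L^q$ for some $1\le q\le2$, then
\begin{equation}\label{decay}
\sqrt{E(t)}\le C\big(\sqrt{E_0}+\|\rho_0u_0\|_{L^q}+\|v_0\|_{L^q}\big)(1+t)^{-\frac n2(\frac1q-\frac12)}.
\end{equation}
\end{thm}

When $q=1$, the sharpness of \eqref{decay} is decided by the momentum of the particles. Set
\[
m=\int\rho_0u_0\,dx,\qquad \Pi(\xi)=I-\frac{\xi\otimes\xi}{|\xi|^2},\qquad\hat\Gamma(t,\xi)=e^{-t|\xi|^2}\Pi(\xi)m .
\]

\begin{thm}\label{Th2}
In Theorem \ref{Th1}, let $\rho_0u_0,v_0\in L^1$. The following hold as $t\to\infty$.
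\begin{itemize}
\item[(i)] If $m=0$, then $E(t)=o(t^{-n/2})$. If also $|x|(\rho_0|u_0|+|v_0|)\in L^1$, then $E(t)=O(t^{-n/2-1})$.
\item[(ii)] If $m\ne0$ and $n\in\{2,3\}$, then $\liminf t^{n/4}\|v(t)\|_{L^2}>0$.
\item[(iii)] If $\rho_0\in L^1$, then in every dimension $\|v(t)-\Gamma(t)\|_{L^2}=o(t^{-n/4})$. In particular,
\[
\lim_{t\to\infty}t^{n/4}\|v(t)\|_{L^2}=(8\pi)^{-n/4}\sqrt{1-1/n}\;|m|.
\]
\end{itemize}
\end{thm}

For smooth data we determine the rate of each derivative.

\begin{thm}\label{Th3}
In Theorem \ref{Th1}, let $\rho_0\in H^s\cap L^1$, $u_0\in H^{s+2}$ and $v_0\in H^{s+1}\cap L^1$ for an integer $s>n/2$, with norms of any size. Then $(\rho,u,v)$ is bounded and continuous from $[0,\infty)$ to $H^s\times H^{s+2}\times H^{s+1}$, and for $0\le k\le s+1$,
\begin{equation}\label{upper}
\|\nabla^k(u,v)(t)\|_{L^2}\le C(1+t)^{-\gamma_k}.
\end{equation}
If $m\neq0$, then for the same $k$ and all large $t$,
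\begin{equation}\label{lower}
\min\big\{\|\nabla^ku(t)\|_{L^2},\|\nabla^kv(t)\|_{L^2}\big\}\ge c\,t^{-\gamma_k}.
\end{equation}
Here $c,C>0$ depend on the data.
\end{thm}

The last theorem concerns the sharpness of \eqref{thr} and of the space $\cB^{-1}$.

\begin{thm}\label{Th4}
(i) Assume \eqref{small} with $\delta_0=\delta_0(n,p,M,\kappa)$ small enough. If the strong solution is global and $\det\nabla X\ge\kappa$ for all time, then \eqref{thr} holds with $\kappa/2$ in place of $\kappa$.

(ii) Let $\rho_0\ge0$ be a radial Schwartz function, let $u_0=0$, and let $q>1$, $\eta>0$. There is a divergence-free Schwartz field $v_0$ with
\[
\|v_0\|_{L^1}+\|v_0\|_{H^{n/2-1}}+\|v_0\|_{B^{n/p-1}_{p,q}}<\eta
\]
for which the strong solution has lifespan less than $\eta$.
\end{thm}

\begin{rem}
The data of \cite{HTZ} satisfy the assumptions of Theorem \ref{Th3}, and \eqref{upper} contains \eqref{HTZ}. Our $\delta_0$ depends on no $L^1$ norm and no higher norm. If $\|v_0\|_{L^\infty}\le M$, then only $E_0$ has to be small, since $L^2\cap L^\infty\subset L^p\subset\cB^{-1}$. The infinite-energy data allowed in \cite{Lem} are not covered here.
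\end{rem}

\begin{rem}\label{zero}
If $v_0\in L^1$ and $\dv v_0=0$, then $\hat v_0$ is continuous and $\xi\cdot\hat v_0=0$, so $\int v_0\,dx=0$. Thus no datum meets the hypothesis $\inf_{|\xi|\le1}|\hat v_0|>0$ of the lower bound in the arXiv version of \cite[Theorem 1.2]{HTZ}. Theorem \ref{Th2} gives a necessary and sufficient condition in its place. We do not prove the lower bound when both $n\ge4$ and the mass is infinite.
\end{rem}

\begin{rem}
For small densities, the exponents in \eqref{upper} are due to \cite{CJK}. By \eqref{lower}, their saturation at $k=n/2+2$ really occurs. In particular, the heat rate stated for all orders in the arXiv version of \cite{Lem} has to be restricted to orders at most $n/2+2$.
\end{rem}

\begin{rem}
Take $\rho_0=e^{-|x|^2}$, $v_0=0$ and $u_0=-axe^{-|x|^2/\ell^2}$, so that $E_0\to0$ as $\ell\to0$. Condition \eqref{thr} holds with $\kappa=(1-a)^n$ if $0\le a<1$. Radial fields are gradients, so $v\equiv0$ and $\rho(t,0)=(1-a+ae^{-t})^{-n}$. The density is unbounded for $a=1$, and the solution blows up for $a>1$.
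\end{rem}

We now describe the main ideas. The works above control the density through $\int_0^\infty\|\nabla u\|_{L^\infty}dt$; see \cite{HMM} for a related bootstrap in the kinetic setting. We use instead the identity
\[
(\partial_t+u\cdot\nabla)(\log\rho-\dv u)=\tr\big((\nabla u)^2\big),
\]
which follows from $\dv v=0$. It is an exact form of Maxey's observation \cite{Max} that inertial particles are compressed only at second order in the velocity gradient. Because of it, we only need $\|\nabla v\|_{L^\infty}$ to be \emph{square} integrable at large times. We derive this from \eqref{energy}, for any bounded density, by estimating $u-e^\Delta v$ along the flow. Condition \eqref{thr} is a spectral threshold of the type studied by Liu and Tadmor \cite{LT}.

When the mass is infinite, the drag force need not be integrable, and Schonbek's Fourier splitting \cite{Sch} does not apply directly. We use its spectral form, which goes back to Kajikiya and Miyakawa \cite{KM}, for the linearization of \eqref{ENS} at $(\rho_0,0,0)$. The low spectral subspaces of this operator obey Bernstein inequalities although $\rho_0$ is rough. Related bounds for a Stokes operator with variable density appear in \cite{Xu}. The bound \eqref{lower} comes from a Stokes flow of size $t^{-n/2-1}$ that remains attached to the cloud. The blow-up is produced by many dyadic strains acting at one point, a device used by Bourgain and Li \cite{BL} for the Euler equations.

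Section \ref{S2} contains notation and linear estimates. Theorem \ref{Th1} is proved in Section \ref{S3}, Theorems \ref{Th2} and \ref{Th3} in Section \ref{S4}, and Theorem \ref{Th4} in Section \ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Notations}
We write $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$, $L^r_TY=L^r(0,T;Y)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Pointwise bounds on matrices refer to the operator norm. The Leray projector $\PP$ has symbol $\Pi$, and $L^2_\sigma=\PP L^2$. For a solution we set
\[
w=u-v,\qquad F=\rho w,\qquad G=F-v\cdot\nabla v,\qquad g=\|\nabla v\|_\infty,\qquad h=\|w\|_\infty,
\]
so that $v_t-\Delta v=\PP G$. Finally, $\cK f(t)=\int_0^te^{(t-\tau)\Delta}\PP f(\tau)\,d\tau$.

\subsection{Auxiliary lemmas}
We use freely the classical heat and Moser inequalities (see \cite{BCD,MB})
\begin{gather}
\|\nabla^ke^{t\Delta}\PP f\|_r\le Ct^{-\frac k2-\frac n2(\frac1q-\frac1r)}\|f\|_q,\qquad 1<q<\infty,\ q\le r\le\infty,\notag\\
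\|\nabla^if_1\nabla^jf_2\|_2\le C\|f_1\|_\infty\|\nabla^{i+j}f_2\|_2+C\|f_2\|_\infty\|\nabla^{i+j}f_1\|_2.\label{moser}
\end{gather}
From \cite[Chapter 2]{BCD} we recall that $\cB^0\subset L^p\cap L^\infty$ is an algebra, that $\cB^1\subset C^1_b$, and that the dyadic blocks satisfy
\begin{equation}\label{block}
\|\Delta_je^{t\Delta}\PP f\|_p\le Ce^{-c4^jt}\|\Delta_jf\|_p,\qquad j\ge-1,\quad 0\le t\le1.
\end{equation}
For $0<T\le1$ define
\begin{gather*}
\|v\|_{Z_T}=\|v\|_{L^2_T\cB^0},\qquad\|v\|_{Y_T}=\|v\|_{Z_T}+\|t^{1/2}v\|_{L^\infty_T\cB^0},\\
\|v\|_{V_T}=\|v\|_{Y_T}+\|v\|_{L^\infty_T\cB^{-1}}+\|v\|_{L^1_T\cB^1}.
\end{gather*}

\begin{lem}\label{heat}
With $C=C(n,p)$ we have $\|e^{t\Delta}v_0\|_{V_T}\le C\|v_0\|_{\cB^{-1}}$ and
\begin{align*}
\|\cK\dv(a\otimes b)\|_{V_T}&\le C\|a\|_{Y_T}\|b\|_{Y_T},&\|\cK\dv(a\otimes b)\|_{Z_T}&\le C\|a\|_{Z_T}\|b\|_{Z_T},\\
\|\cK f\|_{V_T}&\le C\sqrt T\|f\|_{L^2_TL^p},&\|\cK(f_1+\dv f_2)\|_{Z_T}&\le C\|f_1\|_{L^1_TL^p}+C\|f_2\|_{L^2_TL^p}.
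\end{align*}
Moreover $\|e^{t\Delta}v_0\|_{Y_T}\to0$ as $T\to0$, uniformly on compact subsets of $\cB^{-1}$.
\end{lem}
\begin{proof}
Summing \eqref{block} bounds $e^{t\Delta}v_0+\cK f$ in $C([0,T];\cB^{-1})\cap Z_T\cap L^1_T\cB^1$ by $C\|v_0\|_{\cB^{-1}}+C\|f\|_{L^1_T\cB^{-1}}$. It also gives
\[
\|e^{t\Delta}\PP f\|_{\cB^0}\le Ct^{-\frac12}\|f\|_{\cB^{-1}},\qquad\|\nabla^ke^{t\Delta}\PP f\|_{\cB^0}\le Ct^{-\frac k2-\frac n{2p}}\|f\|_p .
\]
Since $p>n$, the linear estimates follow. For the bilinear ones use $\|\dv(a\otimes b)\|_{\cB^{-1}}\le C\|a\|_{\cB^0}\|b\|_{\cB^0}$. To bound the weighted norm, split the time integral at $t/2$, and use the $Z_T$ norms on the first half and the weighted norms on the second. The last claim follows from the density of $\cB^0$ in $\cB^{-1}$.
\end{proof}

Next let $\cH=L^2(\rho_0dx;\R^n)\times L^2_\sigma$, with norm $\|\cdot\|_\cH$. The linearization of the velocity equations at $(\rho_0,0,0)$ is $\Phi_t+\cA\Phi=0$, where
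\[
\cA(\chi,\phi)=\big(\chi-\phi,\ -\Delta\phi-\PP(\rho_0(\chi-\phi))\big),\qquad\phi\in H^2.
\]
This is a bounded symmetric perturbation of $(0,-\Delta)$, hence self-adjoint. Its quadratic form is $\int(|\nabla\phi|^2+\rho_0|\chi-\phi|^2)dx$, so $\cA\ge0$ and $\ker\cA=0$. Let $Q_\lambda=\mathbf 1_{[0,\lambda]}(\cA)$ and $\cH_\lambda=Q_\lambda\cH$ for $0<\lambda\le1/2$.

For $\Phi=(\chi,\phi)\in\cH_\lambda$, put $\Psi=(1-\cA)^{-1}\Phi\in\cH_\lambda$. The first component of $(1-\cA)\Psi$ is the second component $\Psi_2$ of $\Psi$. Hence $\chi=\Psi_2$ almost everywhere for $\rho_0dx$, and \emph{we define $\chi=\Psi_2\in H^2$ on all of $\R^n$}. With this convention $(\cA\Phi)_1=(\Psi-\Phi)_2=\chi-\phi$ on all of $\R^n$.

\begin{lem}\label{bern}
For $\Phi=(\chi,\phi)\in\cH_\lambda$ and $2\le r\le\infty$,
\[
\|(\chi,\phi)\|_r\le C\lambda^{\frac n2(\frac12-\frac1r)}\|\Phi\|_\cH,\qquad\|\nabla(\chi,\phi)\|_\infty\le C\lambda^{\frac{n+2}4}\|\Phi\|_\cH,
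\]
where $C$ depends only on $n$, $p$ and an upper bound for $\|\rho_0\|_\infty$.
\end{lem}
\begin{proof}
Let $N_q$ be the best constant in $\|\phi\|_q\le N_q\|\Phi\|_\cH$ on $\cH_\lambda$. Then $N_2\le1$, and $\|\chi\|_q\le2N_q\|\Phi\|_\cH$ because $\|\Psi\|_\cH\le2\|\Phi\|_\cH$. We have
\[
(\lambda-\Delta)\phi=\lambda\phi+(\cA\Phi)_2+\PP\big(\rho_0(\cA\Phi)_1\big).
\]
Since $\cA\Phi\in\cH_\lambda$, the right side has $L^q$ norm at most $C\lambda N_q\|\Phi\|_\cH$ for $2\le q<\infty$. Young's inequality for the Bessel kernel gives $N_r\le C\lambda^{\frac n2(\frac1q-\frac1r)}N_q$ whenever $0\le\frac1q-\frac1r\le\frac1n$. Finitely many steps prove the first estimate. For the second, use that $\nabla(\lambda-\Delta)^{-1}:L^p\to L^\infty$ has norm $C\lambda^{-\frac12+\frac n{2p}}$, and apply the result to both $\Phi$ and $\Psi$.
\end{proof}

\section{Global well-posedness and upper bounds on the decay rates}\label{S3}
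We begin with the local theory.

\begin{thm}\label{local}
Data satisfying \eqref{data} generate a unique maximal strong solution on an interval $[0,T^*)$. It satisfies \eqref{energy} and
\begin{equation}\label{reg}
v\in C((0,T^*);\cB^1\cap H^1),\qquad v_t,\nabla^2v\in L^2_{loc}((0,T^*);L^2).
\end{equation}
Let $1+\|\rho_0\|_\infty+\|u_0\|_{W^{1,\infty}}+E_0\le M_0$. There are $c_0(n,p)$ and $c_1(n,p,M_0)$ in $(0,1)$ such that, if
\begin{equation}\label{time}
\|e^{t\Delta}v_0\|_{Y_T}\le c_0,\qquad T(1+\|v_0\|_{\cB^{-1}})\le c_1,
\end{equation}
then $T^*>T$, $|\nabla X-I|\le1/2$ on $[0,T]$, and, with $C=C(n,p,M_0)$,
\begin{equation}\label{fluct}
\|v-e^{t\Delta}v_0\|_{V_T}\le C\big(\|e^{t\Delta}v_0\|_{Y_T}+E_0^{1/p}\big).
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{heat}, \eqref{time} holds for small $T$. Put $\Lambda=1+\|e^{t\Delta}v_0\|_{L^1_T\cB^1}$, so that $\Lambda T\le C(n,p)c_1$. Let $\mathcal U$ be the set of divergence-free $v$ with
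\[
\|v\|_{Y_T}\le2c_0,\qquad\|v\|_{L^1_T\cB^1}\le\Lambda,\qquad\|v\|_{L^\infty_TL^2}\le2M_0 .
\]
By Fatou's lemma, $\mathcal U$ is complete for the $Z_T$ distance. For $v\in\mathcal U$ solve
\begin{equation}\label{ode}
\dot X(t)=e^{-t}u_0+\int_0^te^{-(t-\tau)}v(\tau,X(\tau))\,d\tau,\qquad X(0,x)=x.
\end{equation}
In the supremum norm, $|\nabla\dot X|\le M_0+C\Lambda|\nabla X|$ and $|\nabla X-I|\le T|\nabla\dot X|$. For small $c_1$ this gives $|\nabla\dot X|\le C\Lambda$ and $|\nabla X-I|\le1/2$. So $X(t)$ is bi-Lipschitz, and we define $u$ and $\rho$ by $u(t,X)=\dot X$ and $\rho(t,X)\det\nabla X=\rho_0$. With $W=\dot X-v(t,X)$, the force $F=\rho(u-v)$ satisfies
\begin{equation}\label{push}
\int F\cdot\phi\,dx=\int\rho_0W\cdot\phi(X)\,dx,\qquad\|F\|_{L^\infty_TL^2}+\|F\|_{L^2_TL^\infty}\le C .
\end{equation}
Set $\mathcal Tv=e^{t\Delta}v_0+\cK(F-\dv(v\otimes v))$. Lemma \ref{heat} and the energy estimate for the heat equation give, with $C_*=C_*(n,p)$,
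\[
\|\mathcal Tv-e^{t\Delta}v_0\|_{V_T}\le C_*c_0^2+C\sqrt T,\qquad\|\mathcal Tv\|_{L^\infty_TL^2}\le M_0+C_*c_0M_0+CT .
\]
Choosing first $c_0$ and then $c_1$ small, we get $\mathcal T\mathcal U\subset\mathcal U$.

Take $v_1,v_2\in\mathcal U$ and let $d_q=\|v_1(X_1)-v_2(X_2)\|_{L^1_TL^q}$ for $q\in\{p,\infty\}$. By \eqref{ode}, $\|\dot X_1-\dot X_2\|_q\le d_q$ and $\|X_1-X_2\|_q\le Td_q$. Therefore $d_q\le C\sqrt T\|v_1-v_2\|_{Z_T}+C\Lambda Td_q$, and the last term can be absorbed. The maps $X^\theta=\theta X_1+(1-\theta)X_2$ also satisfy $|\nabla X^\theta-I|\le1/2$, and
\[
\int(F_1-F_2)\cdot\phi=\int\rho_0(W_1-W_2)\cdot\phi(X_1)+\int_0^1\!\!\int\rho_0W_2\cdot\nabla\phi(X^\theta)(X_1-X_2)\,dx\,d\theta .
\]
Changing variables, we find $F_1-F_2=f_1+\dv f_2$ with $\|f_1\|_{L^1_TL^p}+\|f_2\|_{L^2_TL^p}\le C(d_p+d_\infty)$. Thus
\[
\|\mathcal Tv_1-\mathcal Tv_2\|_{Z_T}\le(C_*c_0+C\sqrt T)\|v_1-v_2\|_{Z_T},
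\]
and $\mathcal T$ has a fixed point. It is a strong solution, since $F$ and $v\otimes v$ lie in $L^2_TL^2$. Any strong solution is recovered from its $v$ through \eqref{ode}. The contraction estimate does not use the weighted part of the $Y_T$ norm, so on short intervals it applies to any two strong solutions. This proves uniqueness.

Testing the equation for $v$ with $v$, and $\ddot X=-W$ with $\rho_0\dot X$, gives \eqref{energy}. Hence $\|F\|_{L^2_TL^2}\le C\sqrt{E_0}$, and $\|F\|_{L^2_TL^p}\le CE_0^{1/p}$ by \eqref{push}. Then $\|v-e^{t\Delta}v_0\|_{V_T}\le C_*c_0\|v\|_{Y_T}+CE_0^{1/p}$, which implies \eqref{fluct}.

The construction can be restarted with a uniform time from every point of a compact subinterval of $[0,T^*)$. So, locally in $(0,T^*)$, $v$ is bounded in $\cB^0$ and $G$ is bounded in $\cB^{-1}$. By \eqref{block}, $v$ is locally bounded in $B^1_{p,1}\subset W^{1,p}$, and so $G$ is locally bounded in $L^p$. As $1+n/p<2$, $v$ is continuous in $\cB^1$. Now $G$ is locally bounded in $L^2$, and \eqref{reg} follows.
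\end{proof}

\begin{lem}\label{smooth}
Let $s>n/2$ be an integer. If the data lie in $H^s\times H^{s+2}\times H^{s+1}$, the solution is continuous on $[0,T^*)$ with values in this space, and for every $\eta>0$,
\begin{align}
\tfrac d{dt}\|\nabla^k\rho\|_2&\le C\|\nabla u\|_\infty\|\nabla^k\rho\|_2+C\|\rho\|_\infty\|\nabla^{k+1}u\|_2,&&0\le k\le s,\label{t1}\\
\tfrac d{dt}\|\nabla^ku\|_2^2+\|\nabla^ku\|_2^2&\le C\|\nabla u\|_\infty\|\nabla^ku\|_2^2+\|\nabla^kv\|_2^2,&&0\le k\le s+2,\label{t2}\\
\tfrac d{dt}\|\nabla^kv\|_2^2+\|\nabla^{k+1}v\|_2^2&\le Cg\|\nabla^kv\|_2^2+\|\nabla^{k-1}F\|_2^2,&&1\le k\le s+1,\label{t3}\\
\|\nabla^{k-1}F\|_2&\le\eta\|\rho\|_\infty\|\nabla^kw\|_2+C_\eta h\|\rho\|_{H^s},&&1\le k\le s+1.\label{t4}
\end{align}
\end{lem}
\begin{proof}
The first three inequalities are the usual energy estimates, with the commutators bounded by \eqref{moser}. For \eqref{t4}, write $w=e^{\mu\Delta}w+w'$. Then $\|e^{\mu\Delta}w\|_{W^{s,\infty}}\le C_\mu h$, $\|w'\|_\infty\le2h$ and $\|\nabla^{k-1}w'\|_2\le\sqrt\mu\|\nabla^kw\|_2$. Apply \eqref{moser} to $\rho w'$ and take $\mu$ small.

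To obtain the regularity, iterate $\mathcal T$ starting from $e^{t\Delta}v_0$. Suppose an iterate has norm at most $R$ in $L^\infty_TH^{s+1}\cap L^2_TH^{s+2}$. Since the associated $u$ is Lipschitz, the classical theory of the Burgers and continuity equations and \eqref{t1}--\eqref{t2} bound $(\rho,u)$ in $L^\infty_T(H^s\times H^{s+2})$ by $C(R)$. So $\|G\|_{L^2_TH^s}\le C(R)\sqrt T$. For $R$ large and $T$ small in terms of the Sobolev norms of the data, the bound $R$ passes to the next iterate, and hence to the limit. Continuity in time follows from the linear transport and heat equations. Finally, $\|\rho\|_\infty$, $\|\nabla u\|_\infty$, $g$ and $h$ are locally bounded on $[0,T^*)$. By \eqref{t1}--\eqref{t4} and Gr\"onwall's inequality, the Sobolev norms cannot blow up before $T^*$.
\end{proof}

In the rest of this section we assume \eqref{small}, and constants depend only on $n,p,M,\kappa$. Put $\eps=\|v_0\|_{\cB^{-1}}+E_0^{1/p}$. For small $\delta_0$, Theorem \ref{local} gives $\|v\|_{L^1_T\cB^1}\le C\eps$ on an interval of fixed length $T<1$. Hence there is $t_1\in(0,1)$ with
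\begin{equation}\label{start}
\int_0^{t_1}\|v\|_{W^{1,\infty}}dt+\|v(t_1)\|_{W^{1,\infty}}\le C\eps .
\end{equation}
For $t_1\le T<T^*$ we make the a priori assumption
\begin{equation}\label{apriori}
\det\nabla X\ge\kappa/4\ \text{ on }[0,T],\qquad\|v\|_{W^{1,\infty}}\le1\ \text{ on }[t_1,T].
\end{equation}

\begin{prop}\label{lip}
Under \eqref{small} and \eqref{apriori},
\begin{equation}\label{L2Lip}
\sup_{[t_1,T]}\|v\|_{W^{1,\infty}}+\|g\|_{L^2(t_1,T)}\le C\eps .
\end{equation}
\end{prop}
\begin{proof}
We have $\rho\le4M/\kappa$, and $\|u\|_\infty\le C$ by \eqref{ode}. Let $y=\|u\|_\infty+\|v\|_{W^{1,\infty}}$. On $[t_1,T]$, interpolation between $L^2$ and $L^\infty$ gives
\[
\|v\|_p+\|G\|_p\le CE^{1/p}y^{1-2/p},\qquad\|\nabla v\|_p+\|G\|_p\le CD^{1/p}(g+h)^{1-2/p}.
\]
Apply Duhamel's formula to $v_t+(1-\Delta)v=v+\PP G$. With the integrable kernel $\omega(t)=e^{-t}(1+t^{-\frac12-\frac n{2p}})$ and $t_1\le t_0\le t$, we get
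\begin{align}
\|v(t)\|_{W^{1,\infty}}&\le e^{t_0-t}\|v(t_0)\|_{W^{1,\infty}}+C\int_{t_0}^t\omega(t-\tau)E^{1/p}y^{1-2/p}d\tau,\label{du1}\\
g(t)&\le e^{t_1-t}g(t_1)+C\int_{t_1}^t\omega(t-\tau)D^{1/p}(g+h)^{1-2/p}d\tau.\label{du2}
\end{align}
The first bound in \eqref{L2Lip} follows from \eqref{du1} and \eqref{start}.

To control $h$, let $S=e^\Delta$ and $z=u-Sv$. Then
\begin{equation}\label{z}
z_t+u\cdot\nabla z+z=(1-S)v-\Delta Sv-S\PP G-u\cdot\nabla Sv,\qquad w=z-(1-S)v .
\end{equation}
The functions $(1-S)v$, $\nabla Sv$ and $\Delta Sv$ are bounded by $Cg$, while $\|S\PP G\|_\infty\le C\|G\|_2\le C\sqrt D$. Write $\|\cdot\|$ for the norm of $L^2(t_1,T)$. Integrating \eqref{z} along the flow gives $\|h\|\le C(1+\|g\|)$. By \eqref{du2}, \eqref{energy} and the inequalities of Young and H\"older,
\[
\|g\|\le C\eps+CE_0^{1/p}(1+\|g\|)^{1-2/p}.
\]
Since $\|g\|$ is finite by \eqref{reg}, we conclude that $\|g\|\le C\eps$.
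\end{proof}

\begin{prop}\label{flow}
If \eqref{small}, \eqref{thr} and \eqref{L2Lip} hold and $\delta_0$ is small, then \eqref{unif} holds on $[0,T]$.
\end{prop}
\begin{proof}
For almost every $x$, the matrices $J=\nabla X$, $A=\nabla v(t,X)$ and $B=\dot JJ^{-1}=\nabla u(t,X)$ satisfy
\begin{equation}\label{ric}
\ddot J+\dot J=AJ,\qquad\dot B+B+B^2=A,\qquad\tfrac d{dt}\big(\log\det J+\tr B\big)=-\tr(B^2).
\end{equation}
The last identity uses $\tr A=0$. Let $J_0(t)=I+(1-e^{-t})\nabla u_0$. For any fixed $T_1$, \eqref{start}, \eqref{L2Lip} and Gr\"onwall's inequality give
\begin{equation}\label{close}
|J-J_0|+|\dot J-\dot J_0|\le C(T_1)\eps\qquad\text{for }t\le\min\{T,T_1\}.
\end{equation}
Fix a small $\eta=\eta(n)<1/10$. By \eqref{thr}, $|J_0^{-1}|\le C$. So we can choose $T_1\ge1$, independent of $x$, such that $|\dot J_0J_0^{-1}|\le\eta$ and $|\log\det J_0(t)-\log\det J_0(T_1)|\le\eta$ for $t\ge T_1$. For small $\eps$, \eqref{close} gives $|B|\le C$ and $|\log\det J-\log\det J_0|\le\eta$ up to time $\min\{T,T_1\}$.

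If $T>T_1$, it also gives $|B(T_1)|\le2\eta$. As long as $|B|\le1/2$ after $T_1$, we have
\begin{equation}\label{B}
|B(t)|\le2\eta e^{-(t-T_1)/2}+\int_{T_1}^te^{-(t-\tau)/2}g(\tau)\,d\tau .
\end{equation}
By \eqref{L2Lip} and continuity, this holds on all of $[T_1,T]$, and both the $L^\infty$ and the $L^2$ norm of $B$ on this interval are at most $5\eta$. Integrating the last identity in \eqref{ric}, we obtain
\[
|\log\det J(t)-\log\det J_0(t)|\le2\eta+10n\eta+25n\eta^2\le\log2 .
\]
This proves \eqref{unif}.
\end{proof}

The next inequality replaces Fourier splitting. Set
\[
\sigma(\lambda)=\|Q_\lambda(u_0,v_0)\|_\cH,\qquad\cE(t)=\int_0^tE\,d\tau .
\]

\begin{prop}\label{split}
If $\rho\le2M/\kappa$ on $[0,t]$, then for $0<\lambda\le1/2$,
\[
\sqrt{E(t)}\le C_1\Big[\sigma(\lambda)+\big(1+\lambda t\sqrt{E_0}\big)\sqrt{D(t)/\lambda}+(1+\lambda t)\lambda^{\frac{n+2}4}\cE(t)\Big].
\]
\end{prop}
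\begin{proof}
Take a unit vector $\Phi\in\cH_\lambda$ and put $(\chi,\phi)(\tau)=e^{-(t-\tau)\cA}\Phi$ for $0\le\tau\le t$. By Lemma \ref{bern}, this is a smooth curve in $H^2\cap W^{1,\infty}$. It satisfies
\[
\chi_\tau=\chi-\phi,\qquad\phi_\tau+\Delta\phi=-\PP(\rho_0\chi_\tau).
\]
Test the equation for $\rho u$ with $\chi$ and the equation for $v$ with $\phi$. The drag terms add up to $-\int F\cdot\chi_\tau$, so
\begin{equation}\label{dual}
\frac d{d\tau}\int(\rho u\cdot\chi+v\cdot\phi)=\int\big(\rho u\otimes u:\nabla\chi+v\otimes v:\nabla\phi\big)+\int(\rho-\rho_0)v\cdot\chi_\tau .
\end{equation}
Let $\cJ(\tau)=\int_0^\tau\sqrt E$. Since $\rho(\tau)-\rho_0=-\dv\int_0^\tau\rho u$, for $\zeta\in L^2\cap W^{1,\infty}$ we have
\[
\Big|\int(\rho-\rho_0)v\cdot\zeta\Big|\le C\cJ\big(\sqrt D\|\zeta\|_\infty+\sqrt E\|\nabla\zeta\|_\infty\big).
\]
At time $t$,
\[
\langle(v,v),\Phi\rangle_\cH=\int(\rho u\cdot\chi+v\cdot\phi)-\int F\cdot\chi-\int(\rho-\rho_0)v\cdot\chi .
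\]
Integrate \eqref{dual} and apply Lemma \ref{bern}, noting that $\chi_\tau$ gains a factor $\lambda$. Taking the supremum over $\Phi$ gives
\begin{align*}
\|Q_\lambda(v,v)(t)\|_\cH\le{}&\sigma(\lambda)+C\sqrt{D(t)}+C\lambda^{\frac n4}\big[\cJ(\sqrt D+\sqrt{\lambda E})\big](t)\\
&+C\lambda^{\frac{n+2}4}\cE(t)+C\lambda^{\frac n4+1}\int_0^t\cJ\big(\sqrt D+\sqrt{\lambda E}\big)d\tau .
\end{align*}
Since $E$ is nonincreasing and $n\ge2$, we have $\cJ\sqrt E\le\cE$ and $\lambda^{n/4}\cJ(t)\le\lambda^{1/2}t\sqrt{E_0}$. Also $\cJ(\tau)^2\le\tau\cE(\tau)$, and $\int_0^t\tau D\,d\tau\le\cE(t)$ by \eqref{energy}. Hence $\int_0^t\cJ\sqrt D\le\sqrt t\,\cE(t)$. So $\|Q_\lambda(v,v)\|_\cH$ obeys the asserted bound.

The quadratic form of $\cA$ at $(v,v)$ equals $\|\nabla v\|_2^2$, so $\|(1-Q_\lambda)(v,v)\|_\cH\le\sqrt{D/\lambda}$. We finish with $\sqrt E\le C(\|v\|_2+\sqrt D)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th1}}]
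For $T=t_1$, \eqref{L2Lip} follows from \eqref{start}, and so \eqref{apriori} holds strictly by Proposition \ref{flow}. Propositions \ref{lip} and \ref{flow} improve \eqref{apriori} whenever it holds. By continuity, \eqref{unif} and \eqref{L2Lip} hold for all $T<T^*$. For $t\ge t_1$ we also have $\|v(t)\|_{\cB^{-1}}\le C\|v(t)\|_p\le C\eps$. Theorem \ref{local} then extends the solution from any such $t$ by a fixed amount of time, so $T^*=\infty$.

Let $K=6C_1^2(n+2)$ and $\lambda(t)=K/(t+2K)$, and take $\delta_0\le K^{-2}$. Squaring the inequality of Proposition \ref{split} and using \eqref{energy}, we obtain
\[
E'+\frac{n+2}{t+2K}E\le\frac C{1+t}\Big(\sigma(\lambda(t))^2+(1+t)^{-\frac{n+2}2}\cE(t)^2\Big).
\]
Since $\cE$ is nondecreasing, integration gives
\begin{equation}\label{master}
E(t)\le\frac{C}{(1+t)^{n+2}}\Big(E_0+\int_0^t(1+\tau)^{n+1}\sigma(\lambda(\tau))^2d\tau\Big)+\frac{C\,\cE(t)^2}{(1+t)^{(n+2)/2}} .
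\end{equation}
As $\ker\cA=0$, we have $\sigma(\lambda)\to0$ when $\lambda\to0$. Thus $E_\infty=\lim E(t)=\lim\cE(t)/t$ satisfies $E_\infty\le CE_\infty^2\le C\delta_0E_\infty$, which forces $E_\infty=0$.

Finally, let $\alpha=\frac n2(\frac1q-\frac12)\le\frac n4$ and $\mathcal I=\sqrt{E_0}+\|\rho_0u_0\|_q+\|v_0\|_q$. By duality and Lemma \ref{bern}, $\sigma(\lambda)\le C\mathcal I\lambda^\alpha$. Define $\mathcal M(t)=\sup_{\tau\le t}(1+\tau)^\alpha\sqrt{E(\tau)}$. Then
\[
(1+t)^{\alpha-\frac{n+2}4}\cE(t)\le\sqrt{E_0}\,\mathcal M(t)(1+t)^{-\frac12}\int_0^t(1+\tau)^{-\frac n4}d\tau\le2\sqrt{E_0}\,\mathcal M(t).
\]
Now \eqref{master} gives $\mathcal M\le C\mathcal I+C\sqrt{\delta_0}\,\mathcal M$, and \eqref{decay} follows.
\end{proof}

\section{Optimal decay rates of the velocities}\label{S4}
In this section the assumptions of Theorem \ref{Th1} hold with $q=1$, constants may depend on the data, and $\beta=n/2+1$. We know that $E\le C(1+t)^{-n/2}$ and $\cE(t)\le C\log(2+t)$.

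\begin{prop}\label{pD}
For $t\ge1$, we have $\|u\|_\infty+\|v\|_{W^{1,\infty}}\le Ct^{-n/4}$ and $D\le Ct^{-\beta}$.
\end{prop}
\begin{proof}
Let $y=\|u\|_\infty+\|v\|_{W^{1,\infty}}$ and $\bar y=\sup_{[1,T]}t^{n/4}y$. We have $\|u(t)\|_\infty\le Ce^{-t/2}+\sup_{[t/2,t]}\|v\|_\infty$. Together with \eqref{du1} for $t_0=t/2$, this gives $\bar y\le C+C\bar y^{1-2/p}$, and so $\bar y\le C$.

Multiply $w_t+u\cdot\nabla w+w=-v_t-u\cdot\nabla v$ by $\rho w$, and the equation for $v$ by $v_t$. This is justified by \eqref{reg}, and yields the identity used in \cite{Dan}:
\[
\tfrac12D'+\|\sqrt\rho\,w\|_2^2+\|v_t\|_2^2=-\int\rho w\cdot(u\cdot\nabla v)-\int v_t\cdot(v\cdot\nabla v).
\]
Hence $D'\le Cy^2D\le CD/t$. For $t\ge2$ it follows that $D(t)\le C\inf_{[t/2,t]}D\le CE(t/2)/t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th2}}]
(i) Both $\rho_0u_0$ and $v_0$ have mean zero (Remark \ref{zero}). In $\langle(u_0,v_0),\Phi\rangle_\cH$ we may therefore subtract from $\chi$ and $\phi$ their values at $x=0$. Lemma \ref{bern} gives
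\[
\sigma(\lambda)\le C\lambda^{n/4}\int\min\{1,\sqrt\lambda|x|\}\big(\rho_0|u_0|+|v_0|\big)dx=o(\lambda^{n/4}),
\]
so $E=o(t^{-n/2})$ by \eqref{master}. With finite first moments, $\sigma(\lambda)\le C\lambda^{(n+2)/4}$, and \eqref{master} gives $E=O(t^{-\beta}\log^2t)$. Then $\cE$ is bounded, and a second use of \eqref{master} removes the logarithm.

(ii) Choose a divergence-free $\psi\in C_c^\infty$ with $\psi(0)=m$. Let $\psi_R=\psi(\cdot/R)$ with $R=L\sqrt t$. The drag cancels in the equation for $v+\rho u$, so
\begin{align*}
\Big|\int(v+\rho u)(t)\cdot\psi_R-\int(v_0+\rho_0u_0)\cdot\psi_R\Big|&\le CR^{\frac n2-2}\int_0^t\sqrt E\,d\tau+\frac{C\cE(t)}R\\
&\le CL^{\frac n2-2}+o(1).
\end{align*}
The second integral on the left tends to $|m|^2$. Fix $L$ large. For large $t$ we get $|m|^2/2\le CR^{n/2}(\|v\|_2+\sqrt D)$, and Proposition \ref{pD} gives the claim.

(iii) Now $\|F\|_1\le\|\rho_0\|_1^{1/2}\sqrt D$. By \eqref{energy}, $\int_t^{2t}\sqrt D\le\sqrt{tE(t)}$, which is summable over dyadic $t$ when $n\ge3$. To cover all $n\ge2$ we use Proposition \ref{pinf} below, whose proof does not rely on Theorem \ref{Th2}. It gives $\|F\|_1\le Ct^{-\beta}$ for $t\geq1$. Thus $F\in L^1(0,\infty;L^1)$. Since $\|\rho u\|_1\to0$, the equation for $\rho u$ shows that $\int_0^\infty\!\int F=m$. By Duhamel's formula,
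\[
\hat v\Big(t,\frac\zeta{\sqrt t}\Big)=e^{-|\zeta|^2}\hat v_0\Big(\frac\zeta{\sqrt t}\Big)+\int_0^te^{-(1-\frac\tau t)|\zeta|^2}\Pi(\zeta)\hat F\Big(\tau,\frac\zeta{\sqrt t}\Big)d\tau+O\Big(\frac{|\zeta|\cE(t)}{\sqrt t}\Big).
\]
The right side converges to $e^{-|\zeta|^2}\Pi(\zeta)m$, boundedly on each ball. Moreover
\[
\int_{|\zeta|>L}|\hat v(t,\zeta/\sqrt t)|^2d\zeta\le CL^{-2}t^\beta D(t)\le CL^{-2}.
\]
So the convergence holds in $L^2(d\zeta)$, that is, $\|v-\Gamma\|_2=o(t^{-n/4})$. Finally, $\|\Gamma(t)\|_2^2=\frac{n-1}n(8\pi t)^{-n/2}|m|^2$.
\end{proof}

From now on $\rho_0\in L^1$. The next lemma gives both the upper bound for the drag and, later, its leading term. For $0<r\le1$, superscripts $L$ and $H$ denote the Fourier restrictions to $|\xi|\le r$ and $|\xi|>r$. Given $b_0\in\R^n$, put $b(t)=t^{-\beta}b_0$ and
\begin{gather*}
\Theta=(-\Delta)^{-1}\PP(\rho b)^H,\qquad\cL=\|\sqrt\rho\,(w-b)\|_2^2+\|\nabla(v^H-\Theta)\|_2^2,\\
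f=\|\sqrt\rho\,w\|_2,\qquad U(t)=\Delta e^{t\Delta/2}v^L(t/2),\qquad\nu=\big\|\min\{1,|\xi|\}^{1/2}\,\widehat{v\cdot\nabla v}\big\|_2 .
\end{gather*}

\begin{lem}\label{HL}
For $t\ge4$, with $C$ independent of $r$,
\[
\sqrt{\cL(t)}\le Cr^{n-1}\sup_{[t/4,t]}f+C_r\sup_{[t/4,t]}\Big(\|\sqrt\rho\,(U+b)\|_2+\nu+\|u\|_\infty g\Big)+C_rt^{-\beta-\frac12}.
\]
\end{lem}
\begin{proof}
The fields $\tilde w=w-b$ and $\tilde v=v^H-\Theta$ solve
\begin{align*}
\tilde w_t+u\cdot\nabla\tilde w+\tilde w&=-\tilde v_t-R_1,&R_1&=v^L_t+b+b'+\Theta_t+u\cdot\nabla v,\\
\tilde v_t-\Delta\tilde v&=\PP(\rho\tilde w)^H-R_2,&R_2&=\Theta_t+\PP(v\cdot\nabla v)^H .
\end{align*}
Multiply these equations by $\rho\tilde w$ and $\tilde v_t$. The coupling terms cancel, and we get
\[
\cL'+\|\sqrt\rho\,\tilde w\|_2^2+\|\tilde v_t\|_2^2\le\mathcal R^2,\qquad\mathcal R^2=\|\sqrt\rho\,R_1\|_2^2+\|R_2\|_2^2 .
\]
The second equation also gives $r\|\nabla\tilde v\|_2\le\|\Delta\tilde v\|_2\le\|\tilde v_t\|_2+C\|\sqrt\rho\,\tilde w\|_2+\mathcal R$. Thus $\cL'+cr^2\cL\le C\mathcal R^2$. As $\cL$ is bounded on $[1,\infty)$,
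\begin{equation}\label{LR}
\sqrt{\cL(t)}\le C_re^{-cr^2t/4}+Cr^{-1}\sup_{[t/2,t]}\mathcal R .
\end{equation}
The continuity equation gives $|b'|+\|\Theta_t\|_2\le C_r(|b'|+|b|\|\rho u\|_2)\le C_rt^{-\beta-1/2}$. Also $\|(v\cdot\nabla v)^H\|_2\le C_r\nu$. It remains to estimate
\[
v^L_t(t)-U(t)=\PP G^L(t)+\int_{t/2}^t\Delta e^{(t-\tau)\Delta}\PP G^L(\tau)\,d\tau,
\]
which we do through the $L^1$ norm of its Fourier transform. For $F$, use $|\hat F|\le Cf$ and $\int_0^\infty|\xi|^2e^{-\tau|\xi|^2}d\tau=1$. For $v\cdot\nabla v$, use the Cauchy--Schwarz inequality: on the unit ball, $|\xi|^{-1/2}$ is square integrable and $|\xi|^{3/2}e^{-\tau|\xi|^2}$ has $L^2$ norm at most $C(1+\tau)^{-5/4}$. We obtain
\[
\|v^L_t(t)-U(t)\|_\infty\le C\sup_{[t/2,t]}(r^nf+\nu).
\]
Insert these bounds in \eqref{LR}, using $\|\sqrt\rho\,\zeta\|_2\le C\min\{\|\zeta\|_2,\|\zeta\|_\infty\}$.
\end{proof}

\begin{prop}\label{pinf}
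If $\rho_0\in L^1$, then for $t\ge1$,
\[
\|w\|_\infty+\|G\|_2\le Ct^{-\beta},\qquad\|\nabla(u,v)\|_\infty\le Ct^{-\frac{n+1}2},\qquad\|(u,v)\|_\infty\le Ct^{-\frac n2}.
\]
\end{prop}
\begin{proof}
Let $\bar f$, $\bar h$, $\bar g$ and $\bar G$ be the suprema over $[1,T]$ of $t^\beta f$, $t^\beta h$, $t^{\beta-1/2}g$ and $t^\beta\|G\|_{L^2\cap L^p}$. By Proposition \ref{pD},
\[
\nu+\|v\cdot\nabla v\|_{L^2\cap L^p}+\|u\|_\infty g\le Ct^{-1/2}g,\qquad\|U\|_\infty\le Ct^{-\beta}.
\]
Apply Lemma \ref{HL} with $b_0=0$, so that $f\le\sqrt\cL$, and fix $r$ small enough to absorb the first term. Together with interpolation for $F$, this gives
\[
\bar f\le C(1+\bar g),\qquad\bar G\le C\big(\bar f+\bar f^{2/p}\bar h^{1-2/p}+\bar g\big).
\]
Let $Z$ be $1-S$ or $\Delta S$. Its symbol is bounded by $|\xi|^2$. So $Ze^{\tau\Delta}\PP$ maps $L^2$ to $L^\infty$ with norm at most $C\tau^{-1-n/4}$, and it maps $L^p$ to $L^\infty$ with norm at most $C\tau^{-n/(2p)}$. Duhamel's formula on $[t/2,t]$ gives $\|Zv(t)\|_\infty\le Ct^{-\beta}(1+\bar G)$. Integrating \eqref{z} along the flow on $[t/2,t]$, we find $\bar h\le C(1+\bar G+\bar g)$. Young's inequality now yields $\bar h+\bar G\le C(1+\bar g)$.

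Next, $\|\nabla e^{\tau\Delta}\PP G\|_\infty\le C\min\{\tau^{-\frac12-\frac n{2p}},\tau^{-\frac12-\frac n4}\}\|G\|_{L^2\cap L^p}$. Hence, for $2\le t\le T$, Duhamel's formula gives
\[
t^{\beta-1/2}g(t)\le C+Ct^{-1/2}\log t\,(1+\bar g).
\]
The coefficient of $\bar g$ is less than $1/2$ after a fixed time, so $\bar g\le C$ uniformly in $T$. The bound for $\nabla u$ follows from \eqref{B}. Finally, $\|v\|_\infty\le C\|v\|_2^{2/(n+2)}g^{n/(n+2)}\le Ct^{-n/2}$, and $u=v+w$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th3}}]
\emph{Upper bounds.} Take $r=1$ and $1\le k\le s+1$. For $t\ge2$, Duhamel's formula and Proposition \ref{pinf} give
\[
\|\nabla^kv^L(t)\|_2\le Ct^{-\frac n4-\frac k2}+Ct^{-\beta}\int_0^{t/2}(1+\tau)^{-k/2}d\tau\le Ct^{-\gamma_k}.
\]
Let $\mathcal Y_k=4\|\nabla^kv\|_2^2+\|\nabla^ku\|_2^2+\|\nabla^{k+1}u\|_2^2$. Combine \eqref{t2}--\eqref{t4}, for small $\eta$, with $\|\nabla^kv\|_2^2\le\|\nabla^{k+1}v\|_2^2+\|\nabla^kv^L\|_2^2$. For all $t\ge0$ we obtain
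\[
\mathcal Y_k'+\tfrac14\mathcal Y_k\le C\|\nabla(u,v)\|_\infty\mathcal Y_k+C(1+t)^{-2\gamma_k}\big(1+\|\rho\|_{H^s}^2\big).
\]
As $\|\nabla(u,v)\|_\infty$ is integrable in time,
\[
\sqrt{\mathcal Y_k(t)}\le C(1+t)^{-\gamma_k}\Big(1+\sup_{[0,t]}\|\rho\|_{H^s}\Big).
\]
Insert the case $k=s+1$ in \eqref{t1} at order $s$. Since $\gamma_{s+1}>1$ and $\|\rho\|_2\le C$, Gr\"onwall's inequality shows that $\|\rho\|_{H^s}$ is bounded. This proves the uniform bound and \eqref{upper} for $k\ge1$. The case $k=0$ follows from \eqref{decay} and \eqref{t2}. We also record that
\begin{equation}\label{nl}
\|\nabla^j(u\cdot\nabla u,\,v\cdot\nabla v)\|_2\le Ct^{-\frac{3n}4-\frac{j+1}2},\qquad j=0,1.
\end{equation}

\emph{The lower bound $t^{-n/4-k/2}$.} From $w_t+w=-\Delta v-\PP G-u\cdot\nabla u$ we get $\|w\|_2\le Ct^{-n/4-1}$. By Theorem \ref{Th2}(iii), both $u$ and $v$ equal $\Gamma+o(t^{-n/4})$ in $L^2$. If $m\ne0$, their Fourier transforms have $L^2$ norm at least $ct^{-n/4}$ on $\{|\xi|\ge t^{-1/2}\}$. This gives the bound $ct^{-n/4-k/2}$ for the $k$-th derivatives.

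\emph{The lower bound $t^{-\beta}$.} We have $\Gamma(t,0)=\frac{n-1}n(4\pi t)^{-n/2}m$. Choose
\[
b(t)=-\Delta\Gamma(t,0)=\tfrac{n-1}2(4\pi)^{-n/2}\,t^{-\beta}m .
\]
For fixed $r$, Theorem \ref{Th2}(iii) gives $\|U-\Delta\Gamma\|_\infty=o(t^{-\beta})$. Also $\Delta\Gamma(t,x)=t^{-\beta}\Delta\Gamma(1,x/\sqrt t)$, and $X(t,x)/\sqrt t\to0$ by Proposition \ref{pinf}. Dominated convergence for the finite measure $\rho_0dx$ then yields $\|\sqrt\rho\,(U+b)\|_2=o(t^{-\beta})$. By \eqref{nl} and interpolation, $\nu\le Ct^{-3(n+1)/4}=o(t^{-\beta})$. Moreover $\|u\|_\infty g\le Ct^{-n-1/2}=o(t^{-\beta})$. Lemma \ref{HL} therefore gives
\begin{equation}\label{limsup}
\limsup_{t\to\infty}t^\beta\sqrt{\cL(t)}\le Cr^{n-1}.
\end{equation}

Since $\nabla u\in L^1(0,\infty;L^\infty)$, we have $|X(t,x)-X(t,0)|\le C|x|$. So there is $r_0\in(0,1)$ such that, for all $t$ and $|\xi|\le2r_0$,
\[
|\hat\rho(t,\xi)|=\Big|\int\rho_0\,e^{-i\xi\cdot(X(t,x)-X(t,0))}dx\Big|\ge\tfrac12\|\rho_0\|_1 .
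\]
Let $\Omega=\{r_0<|\xi|<2r_0\}$. For $r<r_0$, the function $\hat\Theta=|\xi|^{-2}\hat\rho\,\Pi b$ on $\Omega$ does not depend on $r$, and $\|\hat\Theta\|_{L^2(\Omega)}\ge ct^{-\beta}$. Letting $r\to0$ in \eqref{limsup}, we find $\|\hat v-\hat\Theta\|_{L^2(\Omega)}=o(t^{-\beta})$. The same holds for $\hat u$, because
\[
(\partial_t+1)(\hat u-\hat\Theta)=(\hat v-\hat\Theta)-\hat\Theta_t-\widehat{u\cdot\nabla u},
\]
and the right side is $o(t^{-\beta})$ in $L^2(\Omega)$ by \eqref{nl} with $j=1$. Hence $\|\nabla^ku\|_2$ and $\|\nabla^kv\|_2$ are at least $ct^{-\beta}$. The two lower bounds together give \eqref{lower}.
\end{proof}

\section{Sharpness of the assumptions on the initial data}\label{S5}
\begin{proof}[\textbf{Proof of Theorem \ref{Th4}}]
(i) Proposition \ref{lip} does not use \eqref{thr}. By continuity, \eqref{L2Lip} holds for all $T$, and so does \eqref{close}. Choose $T_1=T_1(n,M,\kappa)$ such that $|\det(I+\theta\nabla u_0)-\det J_0(T_1)|\le\kappa/4$ for $1-e^{-T_1}\le\theta\le1$. For small $\delta_0$, \eqref{close} gives $\det J_0\ge3\kappa/4$ on $[0,T_1]$. The claim follows.

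(ii) Let $\hat\varphi\ge0$ be smooth, radial, nonzero and supported in $\{1<|\xi|<2\}$. The field
\[
\psi=(\partial_1\partial_2^2\varphi,\,-\partial_1^2\partial_2\varphi,\,0,\dots,0)
\]
is divergence free. Put $a(t)=\nabla e^{t\Delta}\psi(0)$, which decays exponentially. Since $\int\xi_1^2\xi_2^2|\xi|^{-2}\hat\varphi\,d\xi>0$, we can normalize $\varphi$ so that
\[
\int_0^\infty a(t)\,dt=\Sigma:=\operatorname{diag}(1,-1,0,\dots,0).
\]
For $L\ge1$ and an integer $N\geq1$, set
\[
v_0(x)=\frac LN\sum_{j=N+1}^{2N}2^j\psi(2^jx).
\]
The terms have disjoint dyadic spectra. Hence
\begin{gather*}
\|v_0\|_{\cB^{-1}}\le CL,\qquad\|v_0\|_{B^{n/p-1}_{p,q}}\le CLN^{\frac1q-1},\\
\|v_0\|_1+\|v_0\|_{H^{n/2-1}}+\|e^{t\Delta}v_0\|_{Y_1}\le CLN^{-\frac12}.
\end{gather*}
For the last norm we used $\|e^{t\Delta}v_0\|_{\cB^0}\le CLN^{-1}\sum_j2^je^{-c4^jt}$ and $\sum_{j,l}2^{j+l}/(4^j+4^l)\le CN$.

Fix $L$. For all large $N$, Theorem \ref{local} applies with $T=c_2/L$, where $c_2\in(0,1)$ is independent of $L$ and $N$. The solution is smooth on $[0,T^*)$ by Lemma \ref{smooth}. By uniqueness, it is symmetric under every reflection $x_i\mapsto-x_i$. So the origin is a fixed particle, and the matrices $A$, $B$, $J$ of \eqref{ric} are diagonal there. By \eqref{fluct}, as $N\to\infty$,
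\[
A(t)-\frac LN\sum_{j=N+1}^{2N}4^ja(4^jt)\longrightarrow0\quad\text{in }L^1(0,T).
\]
The subtracted term is bounded in $L^1$, has integral $L\Sigma$ over $(0,\infty)$, and concentrates at $t=0$. Moreover $\dot J(t)=\int_0^te^{-(t-\tau)}AJ\,d\tau$ and $|J(\tau)-I|\le CL\tau$. It follows that, for $0<t\le T$,
\[
\dot J(t)\to Le^{-t}\Sigma,\qquad J(t)\to I+L(1-e^{-t})\Sigma .
\]
Let $\theta=1-e^{-T}$. Then $L\theta\le1/2$, because $|J-I|\le1/2$. The function $y=-\frac1n\tr B$ therefore satisfies
\[
\lim_{N\to\infty}y(T)=\frac{2L^2\theta e^{-T}}{n(1-L^2\theta^2)}\ge2c_3L,
\]
with $c_3>0$ independent of $L$.

After time $T$ no estimate on $v$ is needed. Since $B$ is diagonal and $\tr A=0$, \eqref{ric} gives
\[
y'=\tfrac1n\tr(B^2)-y\ge y^2-y\qquad\text{on }[T,T^*).
\]
If $c_3L\ge2$ and $N$ is large, then $y(T)\ge c_3L$ and $y'\ge y^2/2$. Hence $T^*\le c_2/L+2/(c_3L)$. Choose $L$ so that this is less than $\eta$, and then choose $N$ so large that the stated norms of $v_0$ are small enough.
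\end{proof}

\end{document}
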